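\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmap}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Tennenbaum's theorem for one Diophantine equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shepherdson showed that an integer part of a real closed field may be both computable and nonstandard. We show that a single Diophantine equation can rule this out. We produce a polynomial with a zero in an exponential integer part, such that the degrees computing a discretely ordered ring with a zero are exactly the PA degrees. We also determine all of the sets of degrees that arise from polynomials in this way: they are the upward closures of $\Pi^0_1$ classes. The same sets arise from the discrete orderings of finitely generated commutative rings. In particular, some finitely generated ring has a discrete ordering but no computable one.
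\end{abstract}

\section{Introduction}

\begin{defn}[Integer part]
An ordered commutative ring is \emph{discretely ordered} if $1$ is its least positive element. An \emph{integer part} of an ordered field $R$ is a discretely ordered subring $Z$ that meets every interval $(r-1,r]$, for $r\in R$.
\end{defn}

\begin{defn}[Exponential integer part]
A \emph{real closed exponential field} is a real closed field $R$ with an isomorphism $x\mapsto 2^x$ from $(R,+,<)$ onto $(R^{>0},\cdot,<)$ such that $2^1=2$ and $2^x>x$. An integer part is \emph{exponential} if its positive elements are closed under $2^x$.
\end{defn}

Integer parts exist by a theorem of Mourgues and Ressayre \cite{MR}, and exponential ones by a theorem of Ressayre \cite{R}. D'Aquino, Knight, Kuhlmann, and Lange \cite{DKKL} showed that Ressayre's construction, run on arithmetical data, need not finish in $L_{\omega_1^{CK}}$. Their lower bound concerns one construction. Here we look for lower bounds that hold however the ring is built, and that come from the arithmetic it satisfies.

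The classical bound of this kind is Tennenbaum's theorem \cite{T}: no nonstandard model of Peano arithmetic is computable. Wilmers \cite{W} showed that bounded existential induction suffices. Below that level, the known results go the other way. Shepherdson \cite{S} identified the integer parts of real closed fields with the models of open induction, and he found a computable nonstandard one. There are computable examples that are normal \cite{BO}, or that have greatest common divisors \cite{Mo}. The equations solvable in such rings have been studied by algebraic methods \cite{Wi,vdD,O}.

We show that noncomputability can be forced with no induction at all, and we determine exactly how much can be forced. A degree \emph{computes} a structure if it computes the atomic diagram of a copy. A \emph{$\Pi^0_1$ class} is the set of paths through a computable subtree of $2^{<\omega}$.

\begin{thma}
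For a non-empty set $\mathcal D$ of Turing degrees, the following are equivalent.
\begin{enumerate}
\item For some $\Pi^0_1$ class $\cP$, $\mathcal D$ is the set of degrees that compute a member of $\cP$.
\item For some polynomial $G$ over $\Z$, $\mathcal D$ is the set of degrees that compute a discretely ordered ring in which $G$ has a zero.
\item For some finitely generated commutative ring $M$, $\mathcal D$ is the set of degrees that compute a discrete ordering of $M$.
\end{enumerate}
\end{thma}

A \emph{PA degree} is one that computes a completion of Peano arithmetic. No PA degree is computable.

\begin{thmb}
There is a polynomial $G$ over $\Z$ such that the following are equivalent for every degree $\mathbf d$.
\begin{enumerate}
\item $\mathbf d$ is a PA degree.
\item $\mathbf d$ computes a discretely ordered ring in which $G$ has a zero.
\item $\mathbf d$ computes a real closed exponential field, together with an exponential integer part in which $G$ has a zero.
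\end{enumerate}
\end{thmb}

Discreteness is essential, since a polynomial with a zero in some ordered ring has a real algebraic zero. For integer parts, we obtain the exact set of degrees only in the case of Theorem B. We do not know whether Theorem A(2) can be restricted to integer parts.

Metakides and Nerode \cite{MN} represented every $\Pi^0_1$ class by the orderings of a computable field. The point of Theorem A is that finitely many generators suffice. In this respect it is closer to Simpson's theorem on two-dimensional subshifts of finite type \cite{Si}.

Our main tool is a kind of word equation with length constraints. Over finite words, satisfiability of such equations was recently proved undecidable \cite{WE}. We do not use that result, since our lengths lie in arbitrary ordered groups. The descent on three periods is in the manner of \cite{AR,CMR}, and it was suggested by Levitt's pseudogroups \cite{L}. Coding words by $2\times2$ matrices goes back to Markov, and reading computations from digits is in the spirit of \cite{JM}. Lemma \ref{pell} uses Julia Robinson's congruence for the Pell equation, and Lemma \ref{squares} is a version of the main lemma of Otero \cite{O}.

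In \S\ref{prelim}, we give preliminaries and a restatement, Theorem A$'$. In \S\ref{periods}, we introduce period systems and use them to define a Cantor set. In \S\ref{comp}, we make the digits of its points carry out a computation. In \S\ref{equation}, we turn the period system into an equation and prove the lower bound. In \S\ref{construct}, we construct solutions. In \S\ref{final}, we deduce Theorems A and B.

\section{Algebraic preliminaries}\label{prelim}

An element of an ordered field is \emph{finite} if it is bounded in absolute value by an integer, and \emph{infinite} otherwise. An ordered ring is discrete just in case its finite elements are integers.

\begin{defn}[Value group]
The \emph{value group} of an ordered field is the group of positive elements, modulo those that are finite and have finite inverse. We write it additively, ordered so that infinite elements have positive value.
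\end{defn}

\begin{defn}[Standard part]
Let $s$ be a positive element of an ordered Abelian group. If $|x|$ is bounded by a multiple of $s$, its \emph{standard part} relative to $s$ is the real number $\bar x=\sup\{i/j\mid j>0,\ is\le jx\}$.
\end{defn}

The map $x\mapsto\bar x$ is additive, and $\bar x<\bar y$ implies $x<y$. Both of our theorems will follow from the next statement.

\begin{thmap}
Let $\cP$ be a non-empty $\Pi^0_1$ class. There are a polynomial $F(\kappa,\mathbf y)$ over $\Z$ and a finitely generated ring $M_\cP$ with the following features.
\begin{enumerate}
\item For each positive integer $\kappa$, the equation $F=0$ has a solution in $\Z$.
\item Every solution in a discretely ordered ring $M$ has $\kappa>0$. If some solution has $\kappa$ infinite, then $M$ computes a member of $\cP$.
\item $M_\cP$ contains a solution for which $2\kappa^2$ is a square, and every member of $\cP$ computes a discrete ordering of $M_\cP$.
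\end{enumerate}
\end{thmap}

Define $x_j,y_j\in\Z[h]$ by $x_j+y_j\sqrt{h^2-1}=(h+\sqrt{h^2-1})^j$. Then $y_j\equiv j$ modulo $h-1$, and $x_j\le(2h)^j$ for $h\geq1$.

\begin{lem}\label{pell}
In a discretely ordered ring, suppose that
\begin{equation}\label{E:pell}
x^2-(h^2-1)y^2=1,\quad y=\kappa+(h-1)z,\quad x,y>0,\quad 0<\kappa<h-1.
\end{equation}
If $\kappa$ is infinite, then $x>h^n$ for all $n\in\omega$.
\end{lem}

\begin{proof}
Since $y\ge1$, the pair $(x',y')=(hx-(h^2-1)y,\ hy-x)$ solves the first equation, with $x'>0$, $y'\ge0$, and $x\ge hx'$. If $x\le h^n$, then repeating this step leads to $(1,0)$ after some $j\le n$ steps. So $y=y_j(h)$, and $h-1$ divides $\kappa-j$. This is impossible, because $0<\kappa-j<h-1$.
\end{proof}

\begin{lem}\label{squares}
Let $M$ be a discretely ordered subring of a real closed field $R$, and let $p\in M$ be positive and infinite. Let $r\in R$ be finite, with residue transcendental over the residue field of $\mathrm{Frac}(M)$. Then
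\[U\mapsto\sqrt p\,\frac{1-r^2}{1+r^2},\qquad V\mapsto\sqrt p\,\frac{2r}{1+r^2}\]
embeds $M[U,V]/(U^2+V^2-p)$ as a discretely ordered subring of $R$.
\end{lem}

\begin{proof}
Each element $f$ of the quotient is a combination, over $M\otimes\Q$, of $1$ and the real and imaginary parts of $(U+iV)^j$, for $j\ge1$. Its image is
\[f_0+\sum_{j\ge1}p^{j/2}\bigl(f_j\,\mathrm{Re}(\omega^j)+g_j\,\mathrm{Im}(\omega^j)\bigr),\qquad \omega=\frac{1+ir}{1-ir}.\]
The residue of $\omega$ is transcendental over the residue field of $\mathrm{Frac}(M)(\sqrt p)$, so the largest terms do not cancel. Hence, the image is infinite if some $f_j$ or $g_j$ with $j\geq 1$ is non-zero. Otherwise $f=f_0$. The quotient is a free $M$-module with $1$ in a basis, so in this case $f_0\in M$.
\end{proof}

\section{Period systems}\label{periods}

Below, a \emph{form} is a homogeneous linear form with integer coefficients.

\begin{defn}[Period system]
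A \emph{period system} consists of finitely many unknowns, finitely many inequalities $a>0$, where $a$ is a form, and finitely many \emph{blocks}. A block lists finitely many pairs of forms $(p,\ell)$, called \emph{periods}, and finitely many pairs $(b,p)$, called \emph{defects}.

A \emph{solution} in an ordered Abelian group $\Lambda$ is an assignment satisfying the inequalities, such that for each block there is a coloring $c$ of $\Lambda$ with
\begin{enumerate}
\item $c(x)=c(x-p)$ whenever $p<x\le\ell$, for each period $(p,\ell)$, and
\item $c(b)\ne c(b-p)$, for each defect $(b,p)$.
\end{enumerate}
\end{defn}

\subsection{Three periods}

\begin{lem}\label{descent}
Suppose $\theta_n,\ell_n\in\Lambda$, for $0\le n\le d$, satisfy $0<\theta_n\le\ell_n\le11\theta_n$ and, whenever the indices are at most $d$,
\begin{equation}\label{E:rec}
\theta_n=10\theta_{n+1}+\theta_{n+3},\qquad \ell_n=10\theta_n+\ell_{n+2}.
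\end{equation}
Let $c$ be a coloring of $(0,\ell_0]$ with periods $(\theta_n,\ell_n)$ for $n=0,1,2$. Put
\[\pi_k(z)=\{c(\ell_k+z),\ c(\ell_k+z-\theta_k)\}.\]
\begin{enumerate}
\item The coloring has period $(\theta_n,\ell_n)$ for all $n\le d$.
\item If $1\le k\le d-2$ and $\theta_k<z\le2\theta_{k-1}$, then $\pi_k(z)=\pi_k(z-\theta_{k-1})$.
\item If $1\le k\le d-2$ and $0<z\le\theta_k$, then $\pi_k(z)=\pi_{k+2}(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), assume periods $n$ and $n+1$, and let $\theta_{n+3}<x\le\ell_{n+3}$. Then $\theta_n<x+10\theta_{n+1}\le\ell_{n+1}\le\ell_n$. So
\[c(x)=c(x+10\theta_{n+1})=c(x+10\theta_{n+1}-\theta_n)=c(x-\theta_{n+3}).\]

For the rest, put $x=\ell_k+z$. We have $\theta_{k-1}\le\ell_k\le2\theta_{k-1}$, so $x\le4\theta_{k-1}\le\ell_{k-1}$. In (2), both $x$ and $x-\theta_k$ exceed $\theta_{k-1}$, and we apply period $k-1$ to each. In (3), period $k-1$ gives $c(x)=c(x-\theta_{k-1})=c(\ell_{k+2}+z-\theta_{k+2})$. Since $x-\theta_k\le\ell_k$, period $k$ gives $c(x-\theta_k)=c(x-10\theta_k)=c(\ell_{k+2}+z)$.
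\end{proof}

Let $Z_k$ be the set of $z>0$ such that $\pi_k(z)$ has two elements.

\begin{cor}\label{digit}
Under the same hypotheses, let $1\le k\le d-2$ and $z\in Z_k$, with $z\le2\theta_{k-1}$. Then $z=\delta\theta_{k-1}+z'$, where $\delta\in\{0,1\}$, $z'\in Z_{k+2}$, and $z'\le\theta_k$.
\end{cor}

\begin{proof}
If $z\le\theta_k$, apply (3). Otherwise, let $z'=z-\theta_{k-1}$. By (2), $\pi_k(z')$ has two elements. Since $\ell_k+z'>\theta_k$, period $k$ forces $z'>0$. If $z'>\theta_k$, the same argument would give $z>2\theta_{k-1}$. So $z'\le\theta_k$, and (3) applies.
\end{proof}

\subsection{A Cantor set}

Let $\beta\in(10,11)$ be the real root of $x^3=10x^2+1$. The other two roots, $\alpha$ and its conjugate, are non-real and have absolute value $\beta^{-1/2}$. For a large even integer $K$, put
\[q=\beta^{-K},\qquad C=\Bigl\{\sum_{i\ge0}\delta_iq^i\Bigm|\delta_i\in\{0,1\}\Bigr\}.\]

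\begin{defn}[The system $\Gamma$]
Given forms $\sigma,t,\zeta$, the system $\Gamma(\sigma,t,\zeta)$ has new unknowns $\varphi_0,\varphi_1,\varphi_2$ and $z_j,z_j'$, for $0\le j<K$. We define forms
\begin{gather*}
\varphi_{n+3}=\varphi_n-10\varphi_{n+1},\qquad\theta_n=\varphi_n-\varphi_{n+K},\\
\lambda_n=10(\varphi_n+\varphi_{n+2}+\dots+\varphi_{n+K-2}),\qquad\ell_n=\lambda_n-t.
\end{gather*}
These satisfy (\ref{E:rec}). The inequalities are
\begin{gather*}
0<t<\sigma,\qquad\varphi_n>0\quad(n\le2K),\qquad|\theta_0-\sigma|<t,\\
z_j,z_j'>0,\qquad|z_j+z_j'-\varphi_j|<3t,\qquad|z_0-\zeta|<2t.
\end{gather*}
There is one block. Its periods are $(\theta_n,\ell_n)$ for $n=0,1,2$. Its defects are $(\ell_k+z_j,\theta_k)$ and $(\ell_k+z'_j,\theta_k)$, where $k=k(j)$ is $1$ for even $j$ and $2$ for odd $j$.
\end{defn}

The inequalities give $\varphi_K<\varphi_0/2$, so all unknowns are bounded by multiples of $\sigma$. We take standard parts relative to $\sigma$. The pair $z_0,z_0'$ will carry the digits of $\zeta$. The other pairs are there to force the ratio $\beta$.

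\begin{prop}\label{cantor}
Let $K$ be sufficiently large. In any solution of $\Gamma(\sigma,t,\zeta)$ with $\bar t=0$, we have $\bar\theta_n=\beta^{-n}$ for all $n$, and $\bar\zeta\in C$.
\end{prop}

\begin{proof}
Write $\bar\varphi_n=\mu\beta^{-n}+\varepsilon_n$, where $\varepsilon_n=\mathrm{Re}(\nu\alpha^{-n})$ for some $\nu\in\mathbb C$. The recurrence gives
\begin{equation}\label{E:positive}
\bar\varphi_n+\beta^{-2}\bar\varphi_{n+1}+\beta^{-1}\bar\varphi_{n+2}=(1+2\beta^{-3})\mu\beta^{-n}.
\end{equation}
Since $\bar\varphi_0\ge\bar\theta_0=1$, we have $\mu>0$. We show by induction that all $\bar\varphi_n$ are non-negative. Suppose this holds for $n\le m$, where $m\ge2K$. The constants implied below do not depend on $m$ or $K$.

By (\ref{E:positive}), the terms $\varepsilon_{m-2},\varepsilon_{m-1},\varepsilon_m$ are $O(\mu\beta^{-m})$. Since $\alpha$ is not real, the same bound holds for $|\nu\alpha^{-m}|$. Therefore
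\begin{equation}\label{E:error}
\varepsilon_n=O(\mu\beta^{-m}\beta^{(n-m)/2})\qquad\text{for all }n.
\end{equation}
Put $d=m-K/2$. For $n\le d$, it follows that
\[\bar\varphi_n,\ \bar\theta_n,\ \tfrac1{10}(1-\beta^{-2})\bar\ell_n\quad\text{are all}\quad\mu\beta^{-n}\bigl(1+O(\beta^{-K/4})\bigr).\]
For large $K$, the hypotheses of Lemma \ref{descent} thus hold up to $d$. Moreover, $0.9\,\bar\theta_n<\bar\varphi_n<1.1\,\bar\theta_n$ for $n\le d$.

Fix $j<K$, and let $\rho=z_j+z_j'-\varphi_j$, so that $\bar\rho=0$. Suppose that we have $z,z'\in Z_k$ with $z+z'=\varphi_n+\rho$, where $k-1\le n\le d-3$ and $n\equiv k-1\pmod2$. This is so initially, with $k=k(j)$ and $n=j$. Apply Corollary \ref{digit} to $z$ and $z'$.
\begin{itemize}
\item If $k-1<n$, then $z+z'<\theta_{k-1}$, so both digits are $0$. We get elements of $Z_{k+2}$ with the same sum.
\item If $k-1=n$, then $2\theta_k<z+z'<2\theta_{k-1}$, so exactly one digit is $1$. We get elements of $Z_{k+2}$ with sum $\varphi_n-\theta_n+\rho=\varphi_{n+K}+\rho$.
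\end{itemize}
Elements of $Z_{k+2}$ are positive. Iterating, we see that $\bar\varphi_{n+K}\ge0$ for all $n\le d-3$ with $n\equiv j\pmod K$. Since $j$ is arbitrary, we may take $n=m+1-K$. This completes the induction.

Letting $m\to\infty$ in (\ref{E:error}) gives $\varepsilon_n=0$. As $\bar\theta_0=1$, we get $\bar\theta_n=\beta^{-n}$. For every $I$, the iteration with $j=0$ writes $z_0$ as $\sum_{i\le I}\delta_i\theta_{iK}$ plus a remainder in $(0,\theta_{IK+1}]$. Since $C$ is closed, $\bar\zeta=\bar z_0\in C$.
\end{proof}

\section{Computations in the value group}\label{comp}

\subsection{Multiplication}

For forms $s,t,x,y,z$, let $\mathrm{Mult}(x,y,z)$ consist of $-t<y<2s$ and the systems
\[\Gamma(s,t,x),\qquad\Gamma(s+y,t,x+z),\qquad\Gamma(2s+y,t,2x+z).\]
From now on, standard parts are relative to $s$.

\begin{lem}\label{mult}
In any solution of $\mathrm{Mult}(x,y,z)$ with $\bar t=0$, we have $\bar z=\bar x\bar y$.
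\end{lem}

\begin{proof}
Put $w=1+\bar y\in[1,3]$. By Proposition \ref{cantor}, the numbers
\[c_1=\bar x,\qquad c_2=\frac{\bar x+\bar z}{w},\qquad c_3=\frac{2\bar x+\bar z}{1+w}\]
lie in $C$. They satisfy $(c_1-c_3)+w(c_2-c_3)=0$. Suppose their digits first disagree at position $i$. The two digit differences there cannot have opposite signs, so they contribute at least $q^i$ in absolute value. Later positions contribute at most $4q^{i+1}/(1-q)<q^i$, a contradiction. So $c_1=c_2$, which says $\bar z=\bar x\bar y$.
\end{proof}

\subsection{Automata}

\begin{defn}[Echo automaton]
An \emph{echo automaton} has a finite set $Q$ of states, an initial state $a_0$, pairs $(B_j,B_j')$ of subsets of $Q$ for $1\le j\le m$, and a function $\Phi:Q\times\{0,1,2\}^m\times\{0,1\}\to Q$. Bits $b_1,b_2,\ldots$ determine a \emph{run}
\[a_n=\Phi(a_{n-1},e_n,b_n),\qquad e_{n,j}=\#\{i\mid0<i<n,\ a_i\in B_j,\ a_{n-i}\in B_j'\}.\]
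We require that $e_{n,j}\le2$ in every run.
\end{defn}

\begin{lem}\label{automaton}
For any $\Pi^0_1$ class $\cP$, there is an echo automaton, with a set $N$ of states, such that every run avoiding $N$ computes a member of $\cP$, and every member of $\cP$ computes a run avoiding $N$.
\end{lem}

\begin{proof}
Counter machines compute all computable functions \cite{Mi}. So there is a counter machine that repeatedly guesses a bit, appends it to a stored string, and tests whether the string is on the tree for $\cP$. If a test fails, it stays in a rejecting state forever. The counters start at $0$. Each step changes each counter by at most $1$, according to the state, the set of counters that are zero, and a guessed bit. Add a counter, numbered $0$, that is always zero.

Let $n_{k,i}\le k$ be the value of counter $i$ after $k$ steps, and let $r_k=2^{k+1}-1$. The automaton will place a \emph{mark of type} $(p,i)$ at time $r_k+n_{k,i}$, where $p$ is the parity of $k$. Its state records which marks are being placed. For each $(p,i)$, we take the pair $(B,B')$ consisting of the states that place marks of types $(p,0)$ and $(p,i)$. The corresponding \emph{echo} at time $n$ counts the pairs $(k,l)$, both of parity $p$, with $r_k+r_l+n_{l,i}=n$.

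Pairs with maximum $k$ give sums in $(r_k,r_{k+2})$. Among them, $(k,k)$ gives $2r_k+n_{k,i}$. The others give sums below $2r_k$, since $n_{k,i}\le r_k/2$ and $r_{k-2}<r_k/4$. For each $n$, at most one pair has $k$ in a given coordinate. Thus all echoes are at most $2$. Echo $(p,0)$ equals $1$ exactly at the times $2r_k$ with $k$ of parity $p$.

The automaton places the marks for $k=0$ at time $1$. Suppose it has placed those for step $k$, which happens before time $2r_k$. It remembers the parity $p$, the machine state, and which marks coincided with mark $0$. It waits until echo $(p,0)$ equals $1$, reads the current bit, and determines the next instruction. From that time on, echo $(p,i)$ is first non-zero at time $2r_k+n_{k,i}$. The automaton places the new mark for counter $i$ after a further delay of $1+n_{k+1,i}-n_{k,i}\in\{0,1,2\}$. This is at time $r_{k+1}+n_{k+1,i}$, as required. Only finite memory is used. Let $N$ consist of the states in which the machine has rejected.
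\end{proof}

Fix $\cP\neq\emptyset$ and this automaton. Introduce a variable $Y_\tau$ for each triple $\tau=(a,e,b)$ in the domain of $\Phi$, and let $L$ be the number of triples. Fix $K$ large enough for Proposition \ref{cantor}, with $q<1/(100L^2)$. For $B\subseteq Q$, put $S_B=\sum_{\Phi(\tau)\in B}Y_\tau$. Let $\iota_a$ be $1$ if $a=a_0$, and $0$ otherwise. Consider the equations
\begin{align}
\sum_{e,b}Y_{(a,e,b)}&=(\iota_a+S_{\{a\}})\,q&&(a\in Q),\label{E:state}\\
\sum_{a,e,b}e_j\,Y_{(a,e,b)}&=S_{B_j}S_{B_j'}&&(1\le j\le m),\label{E:echo}\\
S_N&=0.\label{E:reject}
\end{align}
The \emph{code} of a run is given by $Y^*_\tau=\sum\{q^n\mid n\ge1,\ (a_{n-1},e_n,b_n)=\tau\}$. It satisfies (\ref{E:state}) and (\ref{E:echo}). It satisfies (\ref{E:reject}) just in case the run avoids $N$.

\begin{lem}\label{runs}
Every solution $Y\in C^L$ of (\ref{E:state}) and (\ref{E:echo}) is the code of a run.
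\end{lem}

\begin{proof}
Let $b_n=1$ just in case some $Y_{(a,e,1)}$ has digit $1$ at position $n$. Let $Y^*$ be the code of the run on these bits. Suppose $n$ is the first position where $Y$ and $Y^*$ differ, and subtract their equations. Each left side changes by an integer multiple of $q^n$, coming from position $n$, plus at most $4Lq^{n+1}$. Each $S_B$ changes by at most $2Lq^n$.

In (\ref{E:state}), the integer must therefore be $0$. Since $Y^*$ has no digit $1$ at position $0$, this gives $n\ge1$. It also shows that exactly one $Y_\tau$ has digit $1$ at position $n$, and that $\tau=(a_{n-1},e,b_n)$ for some $e$. As $n\geq 1$, all $S_B$ are at most $2Lq$, for both $Y$ and $Y^*$. So the right side of (\ref{E:echo}) changes by at most $8L^2q^{n+1}$. Hence $e=e_n$, contradicting the choice of $n$.
\end{proof}

\subsection{The system $\Sigma$}

The period system $\Sigma$ has unknowns $s$, $t$, and $Y_\tau$, and it includes $\Gamma(s,t,Y_\tau)$ for each $\tau$. In (\ref{E:state})--(\ref{E:reject}), we replace $1$ by $s$, and $q$ by the form $\theta_K$ from one of these copies of $\Gamma$. We replace each product $xy$ on a right side by a new unknown $z$, adding $\mathrm{Mult}(x,y,z)$. Finally, we replace each equation $a=a'$ by $|a-a'|<t$. The results above give the following.

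\begin{prop}\label{sigma}
In any solution of $\Sigma$ with $\bar t=0$, the tuple $(\bar Y_\tau)$ is the code of a run avoiding $N$.
\end{prop}

Conversely, a run avoiding $N$ determines a real vector $\bp$, its \emph{ideal point}. We set $s=1$, $t=0$, and $Y=Y^*$, and we give the products their true values. In each copy $\Gamma(\sigma,t,\zeta)$, we then have $1\le\sigma<4$ and $\zeta/\sigma=\sum\delta_iq^i\in C$. We set $\varphi_n=\sigma\beta^{-n}/(1-q)$, so that $\theta_n=\sigma\beta^{-n}$, and
\[z_0=\sum_i\delta_i\theta_{iK},\qquad z_0'=\sum_i(1-\delta_i)\theta_{iK},\qquad z_j=\sum_i\theta_{j+iK},\quad z_j'=0\quad(j\ge1).\]
The run computes the coordinates of $\bp$.

\section{The equation}\label{equation}

Let $\Sigma$ have $n$ unknowns. We impose conditions on elements of an ordered ring $M$ and its fraction field. The ring elements are $\kappa,h,x,y,z$, a denominator $\Delta$, and the entries of the matrices in (R2) and (R3). The field elements are $T,X_1,\dots,X_n$, and one element $\xi$ for each block. Each field element is written as a ring element divided by $\Delta$. For a form $a$ with coefficients $a_i$, put
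\[X^a=\prod_iX_i^{a_i},\qquad D_a=\diag(X^a,X^{-a}),\qquad A(\xi)=\mat{\xi}{-1}{1}{0}.\]
Within a block, write $H=A(\xi)$. Let $\|\cdot\|$ be the largest absolute value of an entry, and let $e_1$ be the first unit column vector.

\begin{itemize}
\item[(R0)] $\Delta,T,X_i>0$, condition (\ref{E:pell}) holds, $\kappa<T$, $X^t<h$, and $x<X^s$.
\item[(R1)] $X^a>T$, for each inequality $a>0$ of $\Sigma$.
\item[(R2)] For each period $(p,\ell)$, there is $\gamma\in\SL_2(M)$ such that $g=D_pH\gamma H^{-1}$ satisfies $\|g\|<2$ and $\|D_{\ell-p}\,g\,D_{\ell-p}^{-1}\|<2$.
\item[(R3)] For each defect $(b,p)$, there are $\gamma,\gamma'\in\SL_2(M)$ such that $\|D_bH\gamma\|<2$ and $\|D_{b-p}H\gamma'e_1\|<2/T$.
\end{itemize}

After clearing positive denominators, these become polynomial equations and strict inequalities $p_l>0$. One inequality is $\Delta>0$, and we multiply each of the others by $\Delta$. We replace $p_l>0$ by the equation saying that $p_l-1$ is a sum of four squares. Let $F$ be the sum of the squares of all of the equations. A zero of $F$ in any ordered ring satisfies (R0)--(R3). Over $\Z$, the converse holds by Lagrange's theorem.

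\begin{proof}[Proof of Theorem A\/$'$(2)]
By (R0), $\kappa>0$. Suppose $M$ is discretely ordered and $\kappa$ is infinite, so that $T$ is infinite. Let $\Lambda$ be the value group of $\mathrm{Frac}(M)$, and assign to the unknowns of $\Sigma$ the values of the $X_i$. The inequalities of $\Sigma$ hold by (R1). By (R0) and Lemma \ref{pell}, $\bar t=0$.

Fix a block. For positive $W\in\mathrm{Frac}(M)$, write $D(W)=\diag(W,W^{-1})$. Give $W$ color $1$ if $\|D(W)H\mathbf v\|$ is infinitesimal for some non-zero $\mathbf v\in M^2$, and color $0$ otherwise. This defines a coloring $c$ of $\Lambda$.

Consider a period $(p,\ell)$, and let $1\le W\le X^{\ell-p}$. Each entry of $g_W=D(W)gD(W)^{-1}$ is monotone in $W$. So $\|g_W\|<2$ by (R2), and $\|g_W^{-1}\|<2$ because $\det g_W=1$. We have $D(X^pW)H\gamma=g_WD(W)H$, and $\gamma$ permutes the non-zero vectors in $M^2$. Thus $X^pW$ and $W$ have the same color.

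Consider a defect $(b,p)$. By (R3), $c(b-p)=1$. For non-zero $\mathbf v\in M^2$, discreteness gives
\[1\le\|\gamma^{-1}\mathbf v\|=\|(D_bH\gamma)^{-1}D_bH\mathbf v\|\le4\|D_bH\mathbf v\|.\]
So $c(b)=0$, and we have a solution of $\Sigma$ in $\Lambda$.

By Proposition \ref{sigma}, the reals $\bar Y_\tau$ code a run avoiding $N$. The diagram of $M$ computes these reals, by comparing powers of $X^{Y_\tau}$ with powers of $X^s$. The gaps in $C$ let us compute their digits. So $M$ computes the run, and hence a member of $\cP$.
\end{proof}

\section{Constructing solutions}\label{construct}

Fix a run avoiding $N$, with ideal point $\bp$. We first approximate $\bp$ by finite words, which give the integer solutions. We then use these words to prove that one explicit nonstandard solution generates a discrete ring.

\subsection{Finite words}

\begin{defn}[Good point]
An integer point is \emph{good} if $a\ge2$ for each inequality $a>0$ of $\Sigma$, and for each block there are $d$ and a word $c(1)c(2)\dots c(12\theta_0)$ with the following features.
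\begin{enumerate}
\item Its initial segments $W_n$, of lengths $\theta_n$, satisfy $W_{d-2}=1\,2\,\dots\,\theta_{d-2}$ and $W_n=W_{n+1}^{10}W_{n+3}$ for $n\le d-3$. The whole word is $W_0^{12}$.
\item It has periods $(\theta_n,\ell_n+1)$ for $n=0,1,2$, and $\theta_n<\ell_n<11\theta_0$. For each defect $(b,p)$, we have $0<b-p<b<11\theta_0$.
\item The numbers $0,\theta_{d-2},\theta_{d-1},\theta_d$ and the colors $c(b),c(b-p)$, taken over all defects, lie in $[0,\theta_{d-2}]$ and are pairwise at least $10$ apart.
\end{enumerate}
\end{defn}

\begin{lem}\label{good}
There is a rational vector $\bu$ such that, for arbitrarily small $r>0$, the point $\bp+r\bu$ satisfies the inequalities of $\Sigma$ and has a neighborhood with the following property. For each rational point of the neighborhood outside finitely many hyperplanes, all sufficiently large integral multiples are good.
\end{lem}

\begin{proof}
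Let $d$ be large and even, and put $r=\beta^{-d}$. In each block, define forms
\[\ell'_{d-1}=\theta_{d-1},\qquad\ell'_d=\theta_d,\qquad\ell'_n=10\theta_n+\ell'_{n+2}.\]
Then $\ell'_k-\ell_k=t-(\lambda_e-\theta_e)$, where $e\in\{d-1,d\}$ has the parity of $k$. Let $z$ be $z_j$ or $z'_j$, and let $k=k(j)$. At $\bp$, the value of $z$ is a sum $z^0=\sum\delta_n\theta_n$, with $\delta_n\in\{0,1\}$, over $n\equiv j\pmod K$. Define the form
\[\rho=z+\ell_k-\ell_k'-\sum_{n\le d-3}\delta_n\theta_n.\]

Starting from $\bp$, set $t=10^4r$, and move only the unknowns $z_j,z_j'$. We have $\theta_{d-2}<500r$. Both $\lambda_e-\theta_e$ and $\sum_{n\ge d-2}\delta_n\theta_n$ lie in $[0,2\theta_{d-2}]$. So the condition $0<\rho<\theta_d$ says that $(z-z^0)/r$ lies in a certain open interval. This interval has length $\sigma\ge1$ and is contained in $[8000,10004]$. Choose a multiple of $1/2$ in each such interval. One set of choices works for infinitely many $d$, and it defines $\bu$. For large such $d$, all inequalities of $\Sigma$ hold at $\bp+r\bu$. So do $\ell_k<\ell'_k$ and $0<\rho<\theta_d$. These conditions are open.

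Take a large integral multiple of a nearby rational point. The sequences $\theta_n,\ell'_n$ satisfy the numerical hypotheses of Lemma \ref{descent}. Put $c(x)=x$ for $1\le x\le\theta_{d-2}$. For $n=d-2,\dots,0$ in turn, extend $c$ to $(0,\ell'_n]$ by $c(x)=c(x-\theta_n)$. For $n<d-2$, the part already defined has length $\ell'_{n+1}\ge\theta_n$, and it has period $\theta_n$. Indeed, for $\theta_n<x\le\ell'_{n+1}$, periods $n+1$ and $n+3$ give
\[c(x)=c(x-10\theta_{n+1})=c(x-\theta_n).\]
Finally, extend $c$ with period $\theta_0$. Features (1) and (2) follow.

The defect for $z$ is at position $\ell'_k+\sum_{n\le d-3}\delta_n\theta_n+\rho$. Apply parts (2) and (3) of Lemma \ref{descent}, with $\ell'$, at levels $k,k+2,\dots,e-2$. At each level $k'$, we remove $\delta_{k'-1}\theta_{k'-1}$, and the remainder lies in $(0,\theta_{k'})$. So the two colors of the defect are $\rho$ and $\theta_e+\rho$, in some order. Each $\rho$ involves its own unknown $z$. Thus the numbers in feature (3) are values of distinct forms. Off finitely many hyperplanes they are distinct, and in a large multiple they are far apart.
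\end{proof}

\subsection{Matrices}

We give each matrix in (R2) and (R3) three coordinates $u,v,w$, by writing
\begin{equation}\label{E:coords}
\begin{gathered}
g=\mat{v}{uX^{-2(\ell-p)}}{w}{*},\qquad D_bH\gamma=\mat{u}{*}{v}{w},\\
\diag(T^{-1},T)\,D_{b-p}H\gamma'=\mat{uT^{-2}}{*}{v}{w}.
\end{gathered}
\end{equation}
The entries marked $*$ are determined by the condition that the determinant is $1$. Thus the entries of all of the $\gamma$ and $\gamma'$ are Laurent polynomials in $T,X_1,\dots,X_n$. Their coefficients are integer polynomials in the various $\xi,u,v,v^{-1},w$.

Fix a good point, and let $X_i$ be $T$ raised to the $i$th coordinate. In each block, call the colors $c(b-p)$ \emph{thin}. Choose positive reals $\eta_e$, separately for each block. To a color $e$ we attach the matrix $A(\eta_eT)$, with two exceptions: a thin color $e$ gets $A(\eta_eT^2)$, and its successor $e+1$ gets the identity. Let $G_i$ be the product of the matrices attached to $c(1),\dots,c(i)$. Let $\xi$ be the ratio of the lower to the upper entry in the first column of $G_{12\theta_0}$. For a period $(p,\ell)$, take $\gamma=G_p$. For a defect $(b,p)$, take $\gamma=G_b$ and $\gamma'=G_{b-p-1}$.

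\begin{lem}\label{matrices}
\begin{enumerate}
\item As $T\to\infty$, all $\xi,u,v,w$ have finite limits, and the limits of the $v$ are non-zero.
\item If all $\eta_e=1$, then (R1)--(R3) hold for large $T$.
\item Suppose the $\eta_e$ are algebraically independent. Let $f$ be an integer polynomial in the entries of the matrices $\gamma,\gamma'$ that is not constant on the product of the copies of $\SL_2$. Then its value is a non-constant polynomial in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The word is a concatenation of copies of $W_{d-2},W_{d-1},W_d$. These are initial segments of $1\,2\,3\dots$, and none ends in a thin color. So a thin color is always followed by its successor. Omitting identity factors, write the $j$th partial product as $\left(\begin{smallmatrix}P_j&-P_{j-1}\\Q_j&-Q_{j-1}\end{smallmatrix}\right)$. Since the determinants are $1$,
\[\xi P_j-Q_j=P_j\sum_{l>j}\frac1{P_{l-1}P_l}\sim\frac1{P_{j+1}}\qquad(T\to\infty),\]
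except at the last index. Let $0\le i\le11\theta_0$, where $i=0$ or $c(i)$ is not thin. Then $G_i$ is a partial product with $P_j\sim\chi_iT^i$, where $\chi_i$ is a product of $\eta$'s. Hence
\[J_i:=\diag(T^i,T^{-i})HG_i\longrightarrow\mat{0}{-1/\chi_i}{\chi_i}{0}.\]
If $c(i+1)=e$ is thin, the upper left entry of $J_i$ is asymptotic to $1/(\chi_i\eta_eT^2)$. Taking $i=0$, $b$, and $b-p-1$ gives the claims in (1) and (2) about $\xi$ and the defects.

For a period, choose $i\in\{\ell-p,\ell-p+1\}$ with $c(i)$ not thin. Then $G_{p+i}=G_pG_i$, so
\[g=J_pJ_0^{-1},\qquad\diag(T^i,T^{-i})\,g\,\diag(T^{-i},T^i)=J_{p+i}J_i^{-1}.\]
Both tend to invertible diagonal matrices, which are the identity if all $\eta_e=1$. This proves (1) and (2).

For (3), regard the arguments of the matrices $A(\cdot)$ as independent variables, one for each color. Cut $W_{d-2}$ after the positions $\theta_{d-2},\theta_{d-1},\theta_d$, $c(b)$, and $c(b-p)-1$. The pieces have disjoint colors, and each has at least three factors $A(\cdot)$. The map $(m,m',m'')\mapsto A(m)A(m')A(m'')$ has Zariski dense image in $\SL_2$, since its arguments can be recovered rationally. So the matrices of the initial segments ending at the cuts range over a dense subset of a power of $\SL_2$.

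The recursion $W_n=W_{n+1}^{10}W_{n+3}$ is invertible in a group. Each matrix for a defect is a product of matrices of $W_{d-2},W_{d-1},W_d$, followed by the matrix of the initial segment ending at its own cut. So the tuple of all $\gamma,\gamma'$ arises from the dense tuple by an automorphism of the variety, and it too is dense. Thus $f$ becomes a non-constant polynomial in the variables. By the independence of the $\eta_e$, it has positive degree in $T$.
\end{proof}

\begin{proof}[Proof of Theorem A\/$'$(1)]
Given $\kappa$, Lemma \ref{good} provides a good point with $\kappa t<s$. Take all $\eta_e=1$, and let $T$ be a large integer. Put $h=T^t+1$, $x=x_\kappa(h)$, and $y=y_\kappa(h)$. Then $x\le(2h)^\kappa<T^s$, so (R0) holds for suitable integers $z$ and $\Delta$. The other conditions hold by Lemma \ref{matrices}(2).
\end{proof}

\subsection{A generic solution}

Choose algebraically independent computable reals for all of the coordinates $\xi,u,v,w$, with $0<u,w<1/2$ and $1<v<3/2$. Choose further such reals $r_l$, one for each $p_l$. By the Lindemann--Weierstrass theorem, rational translates of numbers $e^{\sqrt p}$, for distinct primes $p$, will do. Adjoin to the field they generate the indeterminates
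\[X_1,\dots,X_n,\ T,\ \kappa,\ h,\ E,\ \Delta.\]
Declare a monomial with $X$-part $X^a$ to be infinite if the first non-zero entry of
\begin{equation}\label{E:key}
(\deg_\Delta,\ a(\bp),\ \deg_E,\ \deg_h,\ a(\bu),\ a_1,\dots,a_n,\ \deg_T,\ \deg_\kappa)
\end{equation}
is positive. Order the field by the sign of the leading coefficient, and let $R$ be its real closure.

The forms $a$ with $a(\bp)=0$ make up a subgroup of $\Z^n$, which is computable. For any other form, the run computes the sign of $a(\bp)$. So the run computes the ordered field. It also computes $R$, since the real closure of an ordered field can be constructed effectively from the field \cite{Ma}.

Define the matrices $\gamma,\gamma'$ by (\ref{E:coords}), and put
\[x=\frac{E+E^{-1}}2,\qquad y=\frac{E-E^{-1}}{2\sqrt{h^2-1}},\qquad z=\frac{y-\kappa}{h-1}.\]
Condition (R0) holds by (\ref{E:key}), since $t(\bp)=0$ and $s(\bp)=1$. Each inequality $a>0$ of $\Sigma$ holds at $\bp+r\bu$ for arbitrarily small $r$. So $(a(\bp),a(\bu))$ is lexicographically positive, and (R1) holds. Conditions (R2) and (R3) hold by (\ref{E:coords}), since $(\ell-p)(\bp)>0$.

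\begin{lem}\label{discrete}
The ring $M_0\subseteq R$ generated by the entries of the matrices $\gamma,\gamma'$, together with $\kappa,h,x,y,z,\sqrt2\,\kappa,\Delta,\Delta T$ and all $\Delta X_i$ and $\Delta\xi$, is discretely ordered.
\end{lem}

\begin{proof}
We adjoin the generators in stages.

\emph{The matrices.} Let $M_1$ be generated by their entries, and let $f$ be an integer polynomial in these entries. If $f$ is constant on the product of the copies of $\SL_2$, its value is an integer. Suppose it is not constant, but its value in $R$ is finite. Expand the value as a Laurent polynomial in $X_1,\dots,X_n,T$. No monomial $X^aT^j$ that occurs is infinite.

We claim that at some good point, $a+j\le0$ for all of these finitely many monomials. Take $r$ small as in Lemma \ref{good}, and then $\epsilon>0$ much smaller. By (\ref{E:key}), each non-zero $a$ that occurs is negative at $\bp+r\bu+(\epsilon,\epsilon^2,\dots,\epsilon^n)$. It is also negative at nearby rational points. A large multiple of a suitable one is good and has $a+j<0$. If $a=0$, then $j\le0$ already. This proves the claim.

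Substitute into the Laurent polynomial the coordinates coming from this good point, with algebraically independent $\eta_e$. By Lemma \ref{matrices}(1), the result is bounded as $T\to\infty$. By Lemma \ref{matrices}(3), it is a non-constant polynomial in $T$. This is a contradiction. So $M_1$ is discrete. It is also the coordinate ring over $\Z$ of a power of $\SL_2$, so it maps onto $\Z$.

\emph{The Pell equation.} Let $M_2=\Z[\kappa,h,x,y,z]\subseteq\Q(h,\sqrt{h^2-1})[\kappa,E^{\pm1}]$. Each non-zero element is asymptotic to a rational multiple of a monomial in $E,h,\kappa$. An element involving a positive power of $E$ is infinite. The automorphism that inverts $E$ and negates $\sqrt{h^2-1}$ fixes $M_2$. So any other element $f$ lies in $\Q(h)[\kappa]$. For each $j\ge1$, substituting $\kappa=j$ and $E=(h+\sqrt{h^2-1})^j$ maps $M_2$ into $\Z[h]$. By interpolation, $f\in\Q[h,\kappa]$. Hence $f$ is infinite or an integer. The substitution also shows that $M_2$ maps onto $\Z$.

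\emph{The two together.} Write a non-zero element of $M_1\otimes M_2$ as $\sum f_ig_i$, with non-zero $f_i\in M_1\otimes\Q$ and with $g_i\in M_2\otimes\Q$ having distinct leading monomials. The leading monomials of the $f_i$ and the $g_i$ use disjoint indeterminates, so those of the $f_ig_i$ are distinct. Each $f_ig_i$ is infinite or a non-zero rational. So $M_3=M_1\otimes M_2$ embeds in $R$, and its finite elements are rational. They are integers, because $M_3$ maps onto $\Z$.

\emph{The remaining generators.} Leading coefficients of elements of $M_3$ lie in a purely transcendental extension of $\Q$. So the leading terms in $f+\sqrt2\,\kappa f'$ do not cancel, for $f,f'\in M_3$, and the sum is infinite if $f'\ne0$. Finally, each element of $M_0$ is a polynomial in $\Delta$ with constant term in $M_3[\sqrt2\,\kappa]$. If it has positive degree, it is infinite, by (\ref{E:key}).
\end{proof}

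\begin{proof}[Proof of Theorem A\/$'$(3)]
As an abstract ring, $M_0$ does not depend on the run. Only its ordering does. Each $p_l$ is a positive multiple of $\Delta$ in $M_0$, so $p_l-1$ is positive and infinite. Let
\[M_\cP=M_0[U_l,V_l]_l\big/(U_l^2+V_l^2-p_l+1)_l.\]
This finitely generated ring contains a zero of $F$, and $2\kappa^2$ is a square in it. Apply Lemma \ref{squares} to each $p_l-1$ in turn, using $r_l$. This embeds $M_\cP$ as a discretely ordered subring of $R$. The run computes $R$, and so it computes the induced ordering. Every member of $\cP$ computes a run avoiding $N$.
\end{proof}

\section{Complexity of rings containing a solution}\label{final}

\begin{proof}[Proof of Theorem A]
Assume (1), and take $F$ and $M_\cP$ from Theorem A$'$. Put $G=F^2+(\kappa'^2-2\kappa^2)^2$, with a new variable $\kappa'$. A zero of $G$ in a discretely ordered ring has $\kappa>0$. Since $\sqrt2$ is irrational, $\kappa$ is infinite. So the ring computes a member of $\cP$. In particular, this applies to $M_\cP$ with any discrete ordering. Conversely, each member of $\cP$ computes a discrete ordering of $M_\cP$. This gives (2) and (3).

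Assume (2), with $G\in\Z[\mathbf x]$. Consider the sets $O\subseteq\Z[\mathbf x]$ that are closed under sums and products, contain $1$, $G$, and $-G$, omit $-1$, and contain $-f$ or $f-1$ for every $f$. These form a $\Pi^0_1$ class. A discretely ordered ring with a zero of $G$ computes a member, namely the set of polynomials that are non-negative at the zero. A member $O$ computes the discretely ordered ring $\Z[\mathbf x]/(O\cap-O)$, in which $G$ has a zero. This gives (1).

Finally, a finitely generated commutative ring is computable, and its discrete orderings form a $\Pi^0_1$ class. So (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\cP$ be the class of completions of Peano arithmetic, and take $F$ from Theorem A$'$. Let $U$ be the theory of real closed exponential fields with an exponential integer part $Z$ satisfying
\begin{equation}\label{E:axiom}
(\forall\kappa>0)(\exists\mathbf y)\ F(\kappa,\mathbf y)=0.
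\end{equation}
This is a finite extension of the theory of real closed fields, and it is true in $(\R,2^x,\Z)$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, the set of polynomials with no integer zero is not computably enumerable. So some $G_0(\mathbf v)$ has no integer zero, but has a zero in $Z$ for some model of $U$. Put
\[G=G_0^2+\Bigl(\kappa-1-\sum v_i^2\Bigr)^2+F^2.\]
In a discretely ordered ring, any zero of $G$ has $\kappa$ infinite. So (2) implies (1). By (\ref{E:axiom}), $U$ is consistent with the statement that $G$ has a zero in $Z$. Every PA degree computes a member of each non-empty $\Pi^0_1$ class \cite{JS}, and hence a model of each consistent computable theory. So (1) implies (3). Clearly, (3) implies (2).
\end{proof}

The same polynomial $F$ gives Tennenbaum's theorem from one true axiom.

\begin{cor}
The sentence (\ref{E:axiom}) is true in $\Z$, and every other discretely ordered ring satisfying it computes a completion of Peano arithmetic.
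\end{cor}

Theorem A also yields equations of intermediate strength. There is a $\Pi^0_1$ class of Martin-L\"of random sets that contains a tail of every such set \cite{Ku}.

\begin{cor}
There is a finitely generated commutative ring $M$ such that a degree computes a discrete ordering of $M$ just in case it computes a Martin-L\"of random set. Thus almost every oracle computes a discrete ordering of $M$, although $M$ has no computable one.
\end{cor}

\end{document}
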